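\documentclass{amsart}

\usepackage{amssymb,amsmath,amsfonts}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand\abs[1]{\left\vert{#1}\right\vert}
\newcommand\norm[2]{{\Vert{#1}\Vert_{#2}}}
\newcommand\jp[1]{\langle{#1}\rangle}
\newcommand\wrt{\,\mathrm{d}}
\newcommand\One{\mathbf{1}}
\newcommand\BC{\mathbb{C}}
\newcommand\BN{\mathbb{N}}
\newcommand\BR{\mathbb{R}}
\newcommand\BZ{\mathbb{Z}}
\newcommand\cB{\mathcal{B}}
\newcommand\cH{\mathcal{H}}
\newcommand\cL{\mathcal{L}}
\newcommand\cM{\mathcal{M}}
\newcommand\mlo{\cM_{\mathrm{loc}}}
\newcommand\mga{\cM_{\gamma}}
\newcommand\ga{\gamma}
\newcommand\la{\lambda}
\newcommand\Hg{H^1(\gamma)}
\newcommand\TC{\mathrm{TC}}
\newcommand\e{\mathrm{e}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[The Gaussian Hardy space in all dimensions]{A maximal function characterisation\\ of the Gaussian Hardy space\\ in all dimensions}
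\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mauceri, Meda and Sj\"ogren described the atomic Hardy space $\Hg$ of the Gauss measure on the line by a local maximal function and a global condition. We prove that in $\BR^n$, for every $n$, this space is characterised by a single weighted grand maximal function, with no further condition. Equivalently, the local maximal function must be integrable and a transport cost must be finite. For $n\ge2$, no global condition given by the $L^1$ norm of a linear operator can serve, and the least possible loss in a ball of radius $R$ is of order $\log R$. We also show that our test functions cannot be replaced by smoother ones, nor by the Mehler kernel.
\end{abstract}

\maketitle

\section{Introduction}

Let $\la$ be Lebesgue measure in $\BR^n$, and let $\ga$ be the Gauss measure, so that $\wrt\ga=\ga_0\wrt\la$ with $\ga_0(x)=\pi^{-n/2}\e^{-\abs x^2}$. In order to obtain endpoint estimates for functions of the Ornstein--Uhlenbeck operator $\cL=-\frac12\Delta+x\cdot\nabla$, Mauceri and Meda \cite{MM} introduced an atomic Hardy space $\Hg$. Its definition is as follows. Put
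\[
m(x)=\min(1,1/\abs x)\qquad\text{and}\qquad \jp x=1+\abs x .
\]
For $s>0$, the family $\cB_s$ consists of the closed balls $B$ whose centre $c_B$ and radius $r_B$ satisfy $r_B\le s\,m(c_B)$. The balls in $\cB_1$ are called \emph{admissible}. An \emph{atom} is the constant $1$, or else a function $a$ with support in an admissible ball $B$ for which
\[
\int a\wrt\ga=0\qquad\text{and}\qquad\norm a\infty\le\ga(B)^{-1}.
\]
We write $\norm\cdot p$ for the norm of $L^p(\ga)$. The space $\Hg$ consists of the sums $f=\sum_j\la_ja_j$, where the $a_j$ are atoms and $\sum_j\abs{\la_j}<\infty$, and $\norm f{\Hg}$ is the infimum of $\sum_j\abs{\la_j}$.

The classical space $H^1(\la)$ has several non-atomic descriptions \cite{FS,St}. One of them is that $\norm g{H^1(\la)}$ is equivalent to the $L^1(\la)$ norm of the \emph{grand maximal function}
\[
\cM g(x)=\sup\{\abs{\phi_t*g(x)}:\phi\in\Phi,\ t>0\},
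\]
where $\phi_t(x)=t^{-n}\phi(x/t)$ and $\Phi$ is the set of $\phi\in C^1_c(B(0,1))$ that are bounded by~$1$, together with their first-order partial derivatives. Mauceri, Meda and Sj\"ogren \cite{MMS} looked for a Gaussian counterpart, using the local operator
\[
\mlo f(x)=\sup\{\abs{\phi_t*f(x)}:\phi\in\Phi,\ 0<t<m(x)\}.
\]
They proved that for $n=1$ a function $f\in L^1(\ga)$ belongs to $\Hg$ precisely when $\mlo f\in L^1(\ga)$ and
\begin{equation}\label{E}
E(f)=\int_0^\infty x\left(\abs{\int_x^\infty f\wrt\ga}+\abs{\int_{-\infty}^{-x}f\wrt\ga}\right)\wrt x<\infty .
\end{equation}
For $n\ge2$ they showed that it is sufficient to have $\mlo f\in L^1(\ga)$ and $\int\abs x^2\abs f\wrt\ga<\infty$, and that this is necessary when $f\ge0$. They left open the characterisation of general functions in higher dimension, and to our knowledge it has not been found since.

The result of \cite{MMS} was carried over to Laguerre measures, again in one dimension, by Betancor, Dalmasso, Quijano and Scotto \cite{BDQS}. Portal \cite{P}, continuing work with Maas and van Neerven \cite{MvNP}, developed a Gaussian Hardy space defined by maximal and square functions, but that space is not $\Hg$. Tolsa \cite{T} found a grand maximal characterisation of his Hardy space for non-doubling measures, which is also a different space. On the negative side, it is shown in \cite{MMS2} that the Riesz transforms $\partial_j\cL^{-1/2}$ do not characterise $\Hg$ for $n\ge 2$. The failure of semigroup or Riesz characterisations in other non-doubling settings is proved in \cite{Sa,BL}.

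In this paper we solve the problem in all dimensions. We keep the class $\Phi$, but let $t$ run up to $\tau(x)=\max(1,\abs x/2)$ and insert a weight:
\begin{equation}\label{mga}
\mga f(x)=\frac1{\ga_0(x)}\,\sup\bigl\{(1+t^2)\abs{\phi_t*(f\ga_0)(x)}:\phi\in\Phi,\ 0<t<\tau(x)\bigr\}.
\end{equation}
Our main result is that, for every $n\ge1$ and $f\in L^1(\ga)$,
\[
f\in\Hg\quad\Longleftrightarrow\quad\mga f\in L^1(\ga),
\]
with equivalence of norms. Since no global condition is added, this is new also for $n=1$.

We shall also identify the global condition that goes with $\mlo$. It can be expressed by either of two quantities. The first is
\[
W(f)=\inf\Bigl\{\int\jp x\abs{V(x)}\wrt x:\ \dv V=\Bigl(f-\int f\wrt\ga\Bigr)\ga_0\Bigr\},
\]
where $V$ is an integrable vector field and the divergence is taken in the sense of distributions. The second is
\[
K(f)=\sup_{\psi\in\Lambda}\abs{\int f\psi\wrt\ga},\qquad
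\Lambda=\bigl\{\psi\in C^1_c(\BR^n):\abs{\psi(x)}\le\jp x^2,\ \abs{\nabla\psi(x)}\le\jp x\bigr\}.
\]
These are weighted versions of the Beckmann and the Kantorovich--Rubinstein formulations of optimal transport; see \cite[Chapter 4]{San}. Roughly speaking, they measure the cost of moving the positive part of $f\wrt\ga$ onto the negative part, when it costs one unit to carry a unit mass across a largest admissible ball. We prove that $f\in\Hg$ if and only if $\mlo f\in L^1(\ga)$ and one of $W(f)$, $K(f)$ is finite. On the line there is only one possible field $V$, and we recover \eqref{E}. All these characterisations are contained in Theorem~\ref{main}.

It is natural to ask for more. The quantity $E(f)$ is the $L^1$ norm of a \emph{linear} transform of $f$, and one would like a condition of that kind in $\BR^n$. In Section~\ref{s:lin} we show that none exists for $n\ge2$. In fact, $\Hg$ is then not isomorphic to a subspace of any $L^1$ space, which excludes every description of its norm by Riesz-type transforms or square functions. For functions supported in $B(0,R)$, linear conditions determine the norm up to a factor of order $\log R$ and no better. The lower bounds here rest on theorems about transport on planar grids, due to Naor and Schechtman \cite{NS}, who adapted an argument of Kislyakov \cite{K}, and to Gartland and Ostrovskii \cite{GO}.

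One would also like to replace $\Phi$ by one smooth function, as in the classical theory. Section~\ref{s:smooth} shows that this is impossible in every dimension, whatever weight is used. In \eqref{mga} one cannot even use a family bounded in $C^{1+\varepsilon}$. We finally prove that the maximal operator of the semigroup $\e^{-t\cL}$ is unbounded from $\Hg$ to $L^1(\ga)$, and that neither this operator nor its truncations characterise $\Hg$. This answers, for the Gauss measure, two questions asked in \cite{BDQS}.

We conclude the introduction with notation and some known facts. The letters $C$ and $c$ stand for positive constants which depend only on $n$, unless we say otherwise. The ball concentric with $B$ and of radius $sr_B$ is written $sB$. The function $m$ is $1$-Lipschitz and $1\le\jp x\,m(x)\le2$. If $\abs{x-y}\le s\,m(x)$, then
\begin{equation}\label{comp}
C(s)^{-1}\le\frac{m(y)}{m(x)}\le C(s)\qquad\text{and}\qquad C(s)^{-1}\le\frac{\ga_0(y)}{\ga_0(x)}\le C(s).
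\end{equation}
The space $\Hg$ does not depend on the scale of admissibility; see \cite{MM} and \cite[Theorem 2.2]{MMS}. Thus, if $a$ is supported in $B\in\cB_s$ and $\int a\wrt\ga=0$, then
\begin{equation}\label{scale}
\norm a{\Hg}\le C(s)\,\ga(B)\,\norm a\infty .
\end{equation}
By \cite[Corollary 4.3]{MMS}, $L^\infty$ is continuously included in $\Hg$. Lebesgue's differentiation theorem gives $\abs f\le C\mlo f$ a.e. Finally, mollification shows that $\abs{\int f\psi\wrt\ga}\le K(f)$ also for compactly supported Lipschitz functions $\psi$ satisfying a.e.\ the two inequalities that define $\Lambda$.

\section{Localisation and transport}\label{s:loc}

Choose a maximal set of points $x_0=0,x_1,x_2,\dots$ for which the balls $B(x_j,m(x_j)/16)$ are pairwise disjoint, and write $r_j=m(x_j)$ and $B_j=B(x_j,r_j)$. For each $x$ there is a $j$ with
\[
16\abs{x-x_j}\le m(x)+r_j\le2r_j+\abs{x-x_j},
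\]
so the balls $\frac12B_j$ cover $\BR^n$. By \eqref{comp} and a comparison of volumes, the family $\{sB_j\}$ has bounded overlap for each fixed $s$, and each $B_j$ meets at most $C$ of the other balls. Hence there is a smooth nonnegative partition of unity $\{\eta_j\}$ such that $\eta_j$ is supported in $B_j$, $\eta_j\ge c$ in $\frac12B_j$ and $\abs{\nabla\eta_j}\le C/r_j$.

For $f\in L^1(\ga)$ we set
\[
\tilde\eta_j=\frac{\eta_j}{\int\eta_j\wrt\ga},\qquad\beta_j=\int f\eta_j\wrt\ga ,
\]
and obtain the decomposition, absolutely convergent in $L^1(\ga)$,
\begin{equation}\label{dec}
f=\sum_j(f\eta_j-\beta_j\tilde\eta_j)+\sum_j\beta_j\tilde\eta_j .
\end{equation}
This decomposition and the following estimate of its first sum come from the proof of \cite[Theorem 3.3]{MMS}. We include the short argument.

\begin{lemma}\label{local}
If $\mlo f\in L^1(\ga)$, then
\[
\sum_j\norm{f\eta_j-\beta_j\tilde\eta_j}{\Hg}\le C\norm{\mlo f}1 .
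\]
\end{lemma}

\begin{proof}
The function $h=(f\eta_j-\beta_j\tilde\eta_j)\ga_0$ is supported in $B_j$ and has Lebesgue integral zero. With $I=\int_{B_j}\abs f\wrt\ga$, we have $\norm h{L^1(\la)}\le2I$ and $\abs{\beta_j}\tilde\eta_j\ga_0\le Cr_j^{-n}I$. We estimate $\cM h$.

If $x\notin2B_j$, then $\phi_t*h(x)$ vanishes unless $t\ge\abs{x-x_j}/2$, and the cancellation of $h$ gives $\cM h(x)\le Cr_j\abs{x-x_j}^{-n-1}I$. Now let $x\in2B_j$. For $t\ge m(x)$ one has $\abs{\phi_t*h(x)}\le Cr_j^{-n}I$. For $t<m(x)$, write
\[
\phi_t*(f\eta_j\ga_0)(x)=\ga_0(x)\,\tilde\phi_t*f(x),\qquad
\tilde\phi(z)=\phi(z)\,\eta_j(x-tz)\,\frac{\ga_0(x-tz)}{\ga_0(x)} .
\]
Since $t\le Cr_j$ and $t\jp x\le2$, it follows from \eqref{comp} that $\tilde\phi\in C\Phi$. Thus $\cM h\le C\ga_0\mlo f+Cr_j^{-n}I$ in $2B_j$. Integrating, we obtain
\[
\norm h{H^1(\la)}\le C\norm{\cM h}{L^1(\la)}\le C\int_{2B_j}\mlo f\wrt\ga .
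\]

By \cite[Lemma 2.1]{MMS}, a function $h\in H^1(\la)$ supported in $B_j$ is a combination of classical $(1,\infty)$-atoms associated to balls contained in $2B_j$, with coefficients whose moduli have sum at most $C\norm h{H^1(\la)}$. After division by $\ga_0$, each such atom has norm at most $C$ in $\Hg$, by \eqref{comp} and \eqref{scale}. The bounded overlap of the $2B_j$ completes the proof.
\end{proof}

In \cite{MMS}, the second sum in \eqref{dec} is treated by summation by parts, which relies on the ordering of the line. We use instead the duality between flows and potentials on a graph.

\begin{lemma}\label{global}
If $f\in L^1(\ga)$ and $K(f)<\infty$, then
\[
\Bigl\Vert\sum_j\beta_j\tilde\eta_j\Bigr\Vert_{\Hg}\le C\,K(f).
\]
\end{lemma}

\begin{proof}
Write $i\sim j$ if $i\ne j$ and $B_i\cap B_j\neq\emptyset$. To a finitely supported sequence $u=(u_j)$ we associate the finitely supported family
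\[
Du=\bigl(u_0,\ (u_i-u_j)_{i\sim j}\bigr)
\]
and the function $\psi=\sum_ju_j\eta_j$. For $x\in B_i$ we have
\[
\nabla\psi(x)=\sum_{j\sim i}(u_j-u_i)\nabla\eta_j(x),
\]
so that $\abs{\nabla\psi(x)}\le C\jp x\norm{Du}{\ell^\infty}$. Moreover $\abs{\psi(0)}\le2\norm{Du}{\ell^\infty}$, and integration along $[0,x]$ gives $\abs{\psi(x)}\le C\jp x^2\norm{Du}{\ell^\infty}$. Therefore
\[
\Bigl\vert\sum_j\beta_ju_j\Bigr\vert=\abs{\int f\psi\wrt\ga}\le C\,K(f)\,\norm{Du}{\ell^\infty}.
\]
Thus $Du\mapsto\sum_j\beta_ju_j$ is a well-defined bounded functional on a subspace of $c_0$. By the Hahn--Banach theorem there are numbers $b$ and $b_{ij}$ such that $\abs b+\sum_{i\sim j}\abs{b_{ij}}\le CK(f)$ and
\[
\sum_j\beta_ju_j=b\,u_0+\sum_{i\sim j}b_{ij}(u_i-u_j)
\]
for every finitely supported $u$. This means that $\beta_j=b\,\delta_{j0}+\sum_{i:\,i\sim j}(b_{ji}-b_{ij})$ for each $j$. Since $\norm{\tilde\eta_j}1=1$, we may rearrange in $L^1(\ga)$ and get
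\[
\sum_j\beta_j\tilde\eta_j=b\,\tilde\eta_0+\sum_{i\sim j}b_{ij}(\tilde\eta_i-\tilde\eta_j).
\]
The function $\tilde\eta_0$ is bounded and so belongs to $\Hg$. For $i\sim j$, the difference $\tilde\eta_i-\tilde\eta_j$ is supported in $CB_i$, is bounded by $C/\ga(B_i)$ and has Gaussian integral zero. By \eqref{scale}, its norm in $\Hg$ is at most $C$, and the lemma follows.
\end{proof}

\section{The characterisation of $\Hg$ in $\BR^n$}\label{s:char}

We first examine $\mga$ and $W$ on atoms.

\begin{lemma}\label{nec}
For $f\in\Hg$ one has $\norm{\mga f}1+W(f)\le C\norm f{\Hg}$.
\end{lemma}

\begin{proof}
Both quantities are countably subadditive along series that converge in $L^1(\ga)$, so it is enough to consider an atom $a$.

For $a=1$ we have $W(a)=0$. If $\abs x\ge2$ and $t<\tau(x)$, then $\abs y\ge\abs x/2$ for $y\in B(x,t)$. It follows that $\ga_0(x)\mga a(x)\le C\jp x^2\e^{-\abs x^2/4}$ for all $x$, and this is integrable.

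Let $a$ be associated to the admissible ball $B$, and write $r=r_B$ and $g=a\ga_0$. Then $\abs g\le Cr^{-n}$, $\int\abs g\wrt\la\le1$ and $\int g\wrt\la=0$. Hence, for all $\phi\in\Phi$ and $t>0$,
\begin{equation}\label{two}
\abs{\phi_t*g(x)}\le C\min\bigl(r^{-n},\,r\,t^{-n-1}\bigr).
\end{equation}
If $\phi_t*g(x)\ne0$ for some $t<\tau(x)$, then $\abs{x-c_B}\le t+r\le2+\abs x/2$. This implies $\abs x\le2\abs{c_B}+4$, and so
\begin{equation}\label{range}
\abs{x-c_B}\le4\jp{c_B}.
\end{equation}
Using the first bound in \eqref{two} for $t\le1$ and the second for $t>1$, we see that $\ga_0\mga a\le Cr^{-n}$ everywhere. For $x\notin2B$, only $t\ge\abs{x-c_B}/2$ contributes. Since $(1+t^2)t^{-n-1}$ is decreasing, we then have
\[
\ga_0(x)\mga a(x)\le Cr\bigl(\abs{x-c_B}^{-n-1}+\abs{x-c_B}^{1-n}\bigr).
\]
Integration over the region \eqref{range} gives $\norm{\mga a}1\le C+Cr\jp{c_B}\le C$.

To estimate $W(a)$, define
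\[
V(x)=-\int_0^1s^{-n-1}(x-c_B)\,g\Bigl(c_B+\frac{x-c_B}s\Bigr)\wrt s .
\]
This field is supported in $B$. The substitution $x=c_B+s(y-c_B)$ shows that $\int\abs V\wrt\la\le r$ and that, for $\psi\in C^1_c$,
\[
\int V\cdot\nabla\psi\wrt\la=-\int\bigl(\psi(y)-\psi(c_B)\bigr)g(y)\wrt y=-\int\psi g\wrt\la .
\]
Thus $\dv V=g$ and $W(a)\le Cr\jp{c_B}\le C$.
\end{proof}

The next lemma shows that $\mga$ controls both sums in \eqref{dec}. The functions in $\Lambda$ grow at most quadratically, so cutting them off in balls of radius comparable with $\jp x$ does not spoil their gradient bound. For this reason one large scale at each point suffices to control $K(f)$.

\begin{lemma}\label{dom}
For $f\in L^1(\ga)$ one has
\[
\mlo f\le C\mga f\qquad\text{and}\qquad K(f)\le C\norm{\mga f}1 .
\]
\end{lemma}

\begin{proof}
Let $\phi\in\Phi$ and $t<m(x)$. By \eqref{comp}, the function $\tilde\phi(z)=\phi(z)\ga_0(x)/\ga_0(x-tz)$ belongs to $C\Phi$. Since $\phi_t*f(x)=\ga_0(x)^{-1}\tilde\phi_t*(f\ga_0)(x)$ and $m(x)\le\tau(x)$, the first inequality follows.

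For the second, put $t_x=\jp x/4$ and observe that $t_x<\tau(x)$. Fix a nonnegative $\theta\in C^\infty_c(B(0,1))$ which equals $1$ in $B(0,1/2)$, and let
\[
\Theta(y)=\int\theta_{t_x}(x-y)\wrt x .
\]
If $\abs{x-y}\le t_x$, then
\begin{equation}\label{xy}
\tfrac34\jp x\le\jp y\le\tfrac54\jp x .
\end{equation}
Consequently $\Theta\le C$ and $\abs{\nabla\Theta(y)}\le C/\jp y$. Also $\Theta\ge c$, because $\abs{x-y}\le\jp y/10$ implies $\abs{x-y}\le t_x/2$.

Given $\psi\in\Lambda$, the quotient $\psi/\Theta$ is therefore in $C\Lambda$. In view of \eqref{xy}, the functions
\[
\phi^x(z)=t_x^{-2}\,\theta(z)\,\frac\psi\Theta(x-t_xz),\qquad x\in\BR^n,
\]
all belong to $C\Phi$. By Fubini's theorem,
\[
\int f\psi\wrt\ga=\iint\theta_{t_x}(x-y)\frac{\psi(y)}{\Theta(y)}f(y)\ga_0(y)\wrt y\wrt x
=\int t_x^2\,(\phi^x)_{t_x}*(f\ga_0)(x)\wrt x .
\]
The last integrand has modulus at most $C\ga_0(x)\mga f(x)$, and the lemma is proved.
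\end{proof}

\begin{theorem}\label{main}
Let $n\ge1$ and $f\in L^1(\ga)$. The following are equivalent:
\begin{itemize}
\item[(i)] $f\in\Hg$;
\item[(ii)] $\mga f\in L^1(\ga)$;
\item[(iii)] $\mlo f\in L^1(\ga)$ and $K(f)<\infty$;
\item[(iv)] $\mlo f\in L^1(\ga)$ and $W(f)<\infty$.
\end{itemize}
Moreover, the quantities
\[
\norm f{\Hg},\qquad\norm{\mga f}1,\qquad\norm{\mlo f}1+K(f),\qquad\norm{\mlo f}1+W(f)
\]
are comparable, with constants depending only on $n$.
\end{theorem}

\begin{proof}
By \eqref{dec} and Lemmata \ref{local} and \ref{global}, (iii) implies (i). Lemmata \ref{nec} and \ref{dom} show that (i) implies (ii) and (iv), and that (ii) implies (iii). Finally, if $V$ is one of the fields in the definition of $W(f)$ and $\psi\in\Lambda$, then
\[
\int f\psi\wrt\ga=\int f\wrt\ga\int\psi\wrt\ga-\int V\cdot\nabla\psi\wrt\la .
\]
Hence $K(f)\le C\norm f1+W(f)$, and (iv) implies (iii). Each of these implications comes with the corresponding norm inequality.
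\end{proof}

The theorem contains both characterisations of \cite{MMS}. Indeed, let $n=1$ and $f_0=f-\int f\wrt\ga$. The only primitive of $f_0\ga_0$ that can be integrable is
\[
V(x)=\int_{-\infty}^xf_0\wrt\ga=-\int_x^\infty f_0\wrt\ga ,
\]
so that $W(f)+\norm f1$ is comparable with $E(f)+\norm f1$. In any dimension one has $K(f)\le\int\jp x^2\abs f\wrt\ga$. For $f\ge0$ the reverse inequality holds up to a constant, as one sees by taking for $\psi$ smooth cut-offs of $c(1+\abs x^2)$.

\section{Linear global conditions}\label{s:lin}

We begin by observing that a characterisation of $\Hg$ as a set automatically gives equivalent norms.

\begin{lemma}\label{cg}
Let $N:L^1(\ga)\to[0,\infty]$ be a lower semicontinuous seminorm, and assume that $\Hg$ is the set of $f\in L^1(\ga)$ for which $\norm{\mlo f}1+N(f)$ is finite. Then this expression is equivalent to $\norm f{\Hg}$, with constants that may depend on $N$.
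\end{lemma}

\begin{proof}
By Fatou's lemma, the expression is lower semicontinuous in $L^1(\ga)$. Since it dominates $c\norm f1$, it is a complete norm on the set where it is finite. The norm of $\Hg$ is also complete and dominates $\norm f1$. Now apply the closed graph theorem to the identity map.
\end{proof}

For an integer $M\ge2$, let $G_M=\{0,\dots,M\}^2$, and call two points of $G_M$ neighbours if their distance is $1$. The \emph{transportation cost space} $\TC_M$ consists of the real functions $\nu$ on $G_M$ with sum zero. Its norm is
\begin{equation}\label{tc}
\norm\nu\TC=\min\Bigl\{\sum\abs{b_{pq}}:\nu=\sum b_{pq}(\delta_p-\delta_q)\Bigr\}=\max_u\sum_p\nu(p)u(p).
\end{equation}
Here $(p,q)$ runs over the pairs of neighbours, and $u$ over the real functions with $u(0)=0$ and $\abs{u(p)-u(q)}\le1$ for neighbours. The two expressions agree by Kantorovich duality.

We shall use the following result. If $J:\TC_M\to L^1(0,1)$ is linear and $\norm\nu\TC\le\norm{J\nu}{L^1(0,1)}\le D\norm\nu\TC$ for all $\nu$, then
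\begin{equation}\label{GO}
D\ge c\log M .
\end{equation}
This is due to Gartland and Ostrovskii \cite{GO}; see also \cite[Theorem 1.1]{GORY}. The earlier bound $D\ge c\sqrt{\log M}$ of Naor and Schechtman \cite[Theorem 1.1]{NS} is enough for everything below except the order of growth in Theorem \ref{lin}(ii).

In \eqref{GO} one may replace $L^1(0,1)$ by $L^1(\mu;Y)$, where $\mu$ is any measure and $Y$ is a Hilbert space, or by an $\ell^1$-sum of such spaces. Indeed, Gaussian variables embed $Y$ isometrically, as a real space, in an $L^1$ space, and every finite-dimensional subspace of an $L^1$ space is isometric to a subspace of $L^1(0,1)$.

Let $X_R$ denote the space of functions in $\Hg$ supported in $B(0,R)$.

\begin{lemma}\label{grid}
Let $n\ge2$, $R\ge8$ and $M=\lfloor R^2/8\rfloor$. There is a linear map $\nu\mapsto f_\nu$ from $\TC_M$ into $X_R$ such that
\[
c\norm\nu\TC\le\norm{f_\nu}{\Hg}\le C\norm\nu\TC\qquad\text{and}\qquad\norm{\mlo f_\nu}1\le C\norm\nu{\ell^1}=C\norm{f_\nu}1 .
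\]
\end{lemma}

\begin{proof}
For $p\in G_M$, put $y_p=(R/2+p_1/R,\,p_2/R,\,0,\dots,0)$ and $D_p=B(y_p,1/(4R))$. These balls are pairwise disjoint and admissible, and they lie in the annulus $R/4\le\abs x\le R$. Define
\[
f_\nu=\sum_p\nu(p)\,h_p,\qquad h_p=\frac{\One_{D_p}}{\la(D_p)\,\ga_0}.
\]
Then $\norm{f_\nu}1=\norm\nu{\ell^1}$. By \eqref{comp}, the function $\mlo h_p$ is bounded by $C/\ga(D_p)$ and vanishes outside $CD_p$. Thus $\norm{\mlo h_p}1\le C$, which gives the estimate for $\mlo f_\nu$. For neighbours $p$ and $q$, \eqref{scale} shows that $\norm{h_p-h_q}{\Hg}\le C$. The first expression in \eqref{tc} now gives $\norm{f_\nu}{\Hg}\le C\norm\nu\TC$.

For the lower bound, take $u$ as in \eqref{tc}. The distance between $D_p$ and $D_q$ is at least $\abs{p-q}/(2R)$. So the function that equals $u(p)$ in each $D_p$ is $3R$-Lipschitz, and it has a $3R$-Lipschitz extension to $\BR^n$. This extension vanishes at $y_0$ and is therefore bounded by $CR^2$ in $B(0,2R)$. Multiply it by a cut-off function which equals $1$ for $R/4\le\abs x\le R$, is supported where $R/8\le\abs x\le2R$ and has gradient at most $C/R$. The product $\psi$ satisfies $\abs\psi\le C\jp x^2$ and $\abs{\nabla\psi}\le C\jp x$. By Theorem \ref{main},
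\[
\sum_p\nu(p)u(p)=\int f_\nu\psi\wrt\ga\le CK(f_\nu)\le C\norm{f_\nu}{\Hg}.\qedhere
\]
\end{proof}

\begin{theorem}\label{lin}
Let $n\ge2$, and let $Z=L^1(\mu;Y)$ for a measure $\mu$ and a Hilbert space $Y$.
\begin{itemize}
\item[(i)] $\Hg$ is not isomorphic to a subspace of $Z$.
\item[(ii)] Let $R\ge8$ and $A,A'\ge1$. If $T:X_R\to Z$ is linear and
\begin{equation}\label{AA}
\norm f{\Hg}\le A\bigl(\norm{\mlo f}1+\norm{Tf}Z\bigr),\qquad\norm{Tf}Z\le A'\norm f{\Hg}
\end{equation}
for all $f\in X_R$, then $AA'\ge c\log R$.
\item[(iii)] For $Z=L^1(\BN\times\BR^n;\BC^n)$ there is an integral operator $T$, independent of $R$, that satisfies \eqref{AA} with $A=C$ and $A'=C\log R$ for every $R\ge8$.
\end{itemize}
\end{theorem}

\begin{proof}
Under the assumptions of (ii), Lemma \ref{grid} gives
\[
cA^{-1}\norm\nu\TC\le\norm\nu{\ell^1}+\norm{Tf_\nu}Z\le CA'\norm\nu\TC .
\]
Applying \eqref{GO} to the map $\nu\mapsto(\nu,Tf_\nu)$, we obtain (ii). An isomorphic embedding of $\Hg$ in $Z$ would satisfy \eqref{AA} with constants independent of $R$, so (i) follows.

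For (iii) we use localised Newtonian fields, in the spirit of the Fourier-analytic embedding in \cite{NS}. Let $\Gamma(x)=c_nx/\abs x^n$, normalised so that $\dv\Gamma=\delta_0$. Take $\chi\in C_c^\infty(B(0,2))$ equal to $1$ in $B(0,1)$, and set $\chi_0=\chi$ and $\chi_k(x)=\chi(2^{-k}x)-\chi(2^{1-k}x)$ for $k\ge1$. With $U_k=B(0,2^{k+2})$, define $T=(T_k)_{k\ge0}$ by
\[
T_kf=2^k\,\One_{U_k}\,\Gamma*(\chi_kf\ga_0).
\]

If $\psi\in\Lambda$, then $\psi_k(x)=\psi(x)\chi(2^{-k-1}x)$ is supported in $U_k$, agrees with $\psi$ in the support of $\chi_k$ and satisfies $\abs{\nabla\psi_k}\le C2^k$. Therefore
\[
\abs{\int f\psi\wrt\ga}=\Bigl\vert\sum_k\int\nabla\psi_k\cdot\bigl(\Gamma*(\chi_kf\ga_0)\bigr)\wrt\la\Bigr\vert\le C\sum_k\norm{T_kf}{L^1(\la)}.
\]
Thus $K(f)\le C\norm{Tf}Z$, and Theorem \ref{main} yields the first inequality in \eqref{AA}.

For $f\in X_R$, the function $T_kf$ vanishes when $2^{k-1}>R$. So the second inequality will follow from
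\begin{equation}\label{logw}
\sum_{k\ge0}\frac{\norm{T_kf}{L^1(\la)}}{k+1}\le C\norm f{\Hg},\qquad f\in\Hg .
\end{equation}
Since $\int_{U_k}\abs{\Gamma(x-y)}\wrt x\le C2^k$ for all $y$, we have $\norm{T_kf}{L^1(\la)}\le C4^k\norm{\chi_kf}1$. This proves \eqref{logw} for $f=1$, and it also shows that we need only consider atoms.

Let $a$ be associated to an admissible ball $B$ of radius $r$. Then $T_ka=0$ except for at most $C$ values of $k$, and for these $\jp{c_B}$ is comparable with $2^k$. In particular $2^kr\le C$. By cancellation,
\[
\Gamma*(\chi_ka\ga_0)(x)=\int_B\bigl(\Gamma(x-y)\chi_k(y)-\Gamma(x-c_B)\chi_k(c_B)\bigr)a(y)\wrt\ga(y).
\]
For $y\in B$ we have $\abs{\chi_k(y)-\chi_k(c_B)}\le C2^{-k}r$. Considering separately $x\in2B$ and $x\notin2B$, we also get
\[
\int_{U_k}\abs{\Gamma(x-y)-\Gamma(x-c_B)}\wrt x\le Cr\log(2+2^k/r).
\]
Hence $\norm{T_ka}{L^1(\la)}\le C2^kr\log(2+2^k/r)\le C(k+1)$, and \eqref{logw} is proved.
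\end{proof}

In particular, the form of \eqref{E} is special to the line.

\begin{corollary}
Let $n\ge2$, let $(\Omega,\mu)$ be a $\sigma$-finite measure space, and let $k$ be a measurable function in $\Omega\times\BR^n$ such that $k(\xi,\cdot)$ is bounded for each $\xi$. Then $\Hg$ is not the set of $f\in L^1(\ga)$ for which
\[
\mlo f\in L^1(\ga)\qquad\text{and}\qquad\int_\Omega\abs{\int k(\xi,y)f(y)\wrt\ga(y)}\wrt\mu(\xi)<\infty .
\]
\end{corollary}

\begin{proof}
The last integral is a lower semicontinuous seminorm in $L^1(\ga)$, by Fatou's lemma. If the two sets were equal, Lemma \ref{cg} would give \eqref{AA} with constants independent of $R$.
\end{proof}

\section{Smooth test functions and the Mehler kernel}\label{s:smooth}

We return to arbitrary $n\ge1$. Given a family $\Psi$ of continuous functions supported in $B(0,1)$ and a Borel function $w:\BR^n\times(0,\infty)\to[0,\infty)$, let
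\[
Sf(x)=\sup\bigl\{w(x,t)\abs{\phi_t*(f\ga_0)(x)}:\phi\in\Psi,\ t>0\bigr\}.
\]
This function, like the other suprema below, is Lebesgue measurable by the measurable projection theorem. For $\Psi=\Phi$ and $w(x,t)=(1+t^2)\One_{\{t<\tau(x)\}}$ we get $Sf=\ga_0\mga f$. Radial and nontangential maximal functions are obtained by taking for $\Psi$ a single function or a family of its translates.

Throughout this section, $\omega$ is a fixed nonnegative function in $C_c^\infty(B(0,1))$ with integral $1$. For $y\in\BR^n$ and $0<r\le m(y)$, we define $a_{y,r}$ by
\[
a_{y,r}\,\ga_0=r\,(\partial_1\omega_r)(\cdot-y).
\]
By \eqref{scale}, $\norm{a_{y,r}}{\Hg}\le C$.

\begin{theorem}\label{smooth}
Assume that $\Psi$ is bounded in the H\"older space $C^\alpha(\BR^n)$ for some $\alpha>1$. If $\alpha\le2$, assume also that $w(x,t)=0$ for $t\ge\tau(x)$. Then $\Hg$ is not the set of $f\in L^1(\ga)$ for which $\mlo f\in L^1(\ga)$ and $Sf\in L^1(\la)$. Nor is it the set of $f\in L^1(\ga)$ for which $Sf\in L^1(\la)$.
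\end{theorem}

\begin{proof}
The second assertion follows from the first, since $\mlo f\in L^1(\ga)$ for every $f\in\Hg$. Decreasing $\alpha$, we may assume that $\alpha\in(1,2)\cup(2,3)$. In this proof, constants may depend on $\Psi$, $w$ and $\alpha$.

Suppose that the first assertion is false. By Fatou's lemma and Lemma \ref{cg},
\begin{equation}\label{eqv}
c\norm f{\Hg}\le\norm{\mlo f}1+\norm{Sf}{L^1(\la)}\le C\norm f{\Hg}.
\end{equation}
Let $S'$ and $S''$ be defined like $S$, but with $t$ restricted to $t<m(x)$ and to $t\ge m(x)$, respectively. We shall bound $S''$ from below on certain oscillating functions, and then show that this is incompatible with its boundedness on atoms.

Let $R$ be large and let $Q=B(4Re_1,R)$, where $e_1=(1,0,\dots,0)$. Put $v=\partial_1^3\omega$. For $y\in Q$ and $1\le\ell\le R$, define $f=f_{y,\ell}$ by $f\ga_0=v_\ell(\cdot-y)$. Its support lies in the annulus $2R\le\abs x\le6R$. The function $\psi(x)=cR\ell\,v((x-y)/\ell)$ belongs to $\Lambda$ if $c$ is small, so that
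\begin{equation}\label{low}
\norm f{\Hg}\ge cK(f)\ge cR\ell .
\end{equation}
For each $j$, let $f_j$ be equal to $f$ in $3B_j$, constant in $4B_j\setminus3B_j$ and zero elsewhere, the constant being chosen so that $\int f_j\wrt\ga=0$. By \eqref{comp} and \eqref{scale}, $\norm{f_j}{\Hg}\le C\la(B_j)\ell^{-n}$. Further, $f_j=0$ unless $B_j\subset B(y,5\ell)$. If $x\in B_j$, then $B(x,m(x))\subset3B_j$, so in $B_j$ we have $S'f=S'f_j$ and $\mlo f=\mlo f_j$. The upper bound in \eqref{eqv} now gives
\[
\norm{\mlo f}1+\norm{S'f}{L^1(\la)}\le C\sum_j\norm{f_j}{\Hg}\le C .
\]
Together with \eqref{eqv} and \eqref{low}, this shows that for large $R$
\begin{equation}\label{Slow}
\ell^{-1}\norm{S''f_{y,\ell}}{L^1(\la)}\ge cR,\qquad y\in Q,\quad1\le\ell\le R .
\end{equation}

In particular, $\Psi$ contains a nonzero function $\phi^0$. Since $\phi^0$ has compact support, there are a point $z_0\ne0$, a number $0<\delta<\abs{z_0}/4$ and a unimodular constant $\zeta$ such that $\operatorname{Re}(\zeta\,\partial_1\phi^0)\ge c$ in $B(z_0,3\delta)$. Put $U=B(z_0,\delta)$, which is contained in $B(0,1)$, and $\kappa=1+\delta/2$. For $k\in\BZ$ let
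\[
w_k(x)=\sup\{w(x,t):\kappa^k\le t<\kappa^{k+1},\ t\ge m(x)\},
\]
with the convention $\sup\emptyset=0$. We claim that
\begin{equation}\label{carl}
\sum_{\kappa^k\le\rho}\kappa^{-k}\int_{\abs x\le\rho}w_k(x)\wrt x\le C\rho^{n+1},\qquad\rho\ge1 .
\end{equation}

To prove this, fix $y\in\BR^n$ and take $r=\delta m(y)/2$. Suppose that $x\in y+\kappa^kU$ and that $t$ is as in the definition of $w_k(x)$. Then $(x-y)/t\in B(z_0,2\delta)$. Also $m(y)\le m(x)+\abs{x-y}\le2t$, so that $r\le\delta t$. It follows that
\[
\abs{\phi^0_t*(a_{y,r}\ga_0)(x)}=r\,t^{-n-1}\abs{\int(\partial_1\phi^0)\Bigl(\frac{x-y-z}t\Bigr)\omega_r(z)\wrt z}\ge c\,r\,t^{-n-1}.
\]
Thus $Sa_{y,r}\ge c\,m(y)\kappa^{-k(n+1)}w_k$ in $y+\kappa^kU$. The sets $\kappa^kU$ have bounded overlap, and so \eqref{eqv} implies
\[
\sum_k\kappa^{-k(n+1)}\int_{y+\kappa^kU}w_k\wrt\la\le C\jp y .
\]
Integrate this over $\abs y\le2\rho$. If $\abs x\le\rho$ and $\kappa^k\le\rho$, the set $x-\kappa^kU$ lies in $B(0,2\rho)$ and has measure $c\kappa^{kn}$. This gives \eqref{carl}.

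We now estimate $S''f_{y,\ell}$ from above. The moments of $v$ of order at most $2$ vanish. By Taylor's formula, for $\phi\in\Psi$ and $\kappa^k\le t<\kappa^{k+1}$,
\[
\abs{\phi_t*v_\ell(x-y)}\le C(\ell+\kappa^k)^{-n}\min\bigl(1,(\ell/\kappa^k)^\alpha\bigr)\,\One_{\{\abs{x-y}\le\ell+2\kappa^k\}} .
\]
We majorise the supremum over $k$ by the sum and integrate in $x$ and $y$, to get
\begin{align*}
\int_Q\norm{S''f_{y,\ell}}{L^1(\la)}\wrt y\le{}&C\sum_{\kappa^k\le R}\min\bigl(1,(\ell/\kappa^k)^\alpha\bigr)\int_{\abs x\le8R}w_k\wrt\la\\
&+CR^n\ell^\alpha\sum_{\kappa^k>R}\kappa^{-k(n+\alpha)}\int_{\abs x\le8\kappa^k}w_k\wrt\la .
\end{align*}
By \eqref{carl}, the last integral is at most $C\kappa^{k(n+2)}$. If $\alpha>2$, the second line is therefore at most $CR^{n+2-\alpha}\ell^\alpha$. If $\alpha<2$, we need only consider $t<\tau(x)$ and $\abs{x-y}\le t+\ell$, and these inequalities force $t\le6R$. The second sum can then be restricted to $\kappa^k\le6R$, and we get the same bound.

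Divide by $\ell$ and sum over those $\ell\in[1,R]$ that are powers of $2$. Since $\alpha>1$, we have $\sum_\ell\ell^{-1}\min(1,(\ell/\kappa^k)^\alpha)\le C\kappa^{-k}$. From \eqref{Slow} and \eqref{carl} we conclude that
\[
cR^{n+1}\log R\le C\sum_{\kappa^k\le R}\kappa^{-k}\int_{\abs x\le8R}w_k\wrt\la+CR^{n+1}\le CR^{n+1}.
\]
This is false for large $R$, and the theorem is proved.
\end{proof}

It remains to consider the semigroup maximal function $\cH_*f=\sup_{t>0}\abs{\e^{-t\cL}f}$. With $s=\e^{-t}$, $\sigma=\sqrt{1-s^2}$ and $p_\sigma(x)=\sigma^{-n}\ga_0(x/\sigma)$, Mehler's formula reads
\begin{equation}\label{meh}
\ga_0(x)\,\e^{-t\cL}f(x)=\int p_\sigma(x-sz)f(z)\wrt\ga(z).
\end{equation}

\begin{theorem}\label{heat}
For every $n\ge1$, the operator $\cH_*$ is unbounded from $\Hg$ to $L^1(\ga)$. Further, there is a nonnegative $f\in L^1(\ga)\setminus\Hg$ such that $\cH_*f\in L^1(\ga)$.
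\end{theorem}

\begin{proof}
Let $R$ be large, $y=Re_1$, $r=1/R$ and $a=a_{y,r}$. An integration by parts in \eqref{meh} gives
\[
\ga_0(x)\,\e^{-t\cL}a(x)=\frac sR\int(\partial_1p_\sigma)(x-sz)\,\omega_r(z-y)\wrt z .
\]
Consider points $x=((1-u)R,x')$ with $16/R^2\le u\le1/8$ and $\abs{x'}\le\sqrt u$, and choose $t$ so that $s=1-u+\sqrt u/R$. Then $3u/4\le\sigma^2\le2u$. For $z\in B(y,r)$ we have $sz_1-x_1\ge3\sqrt u/4$ and $\abs{x-sz}\le C\sqrt u$. Hence $(\partial_1p_\sigma)(x-sz)\ge cu^{-(n+1)/2}$, and so $\ga_0(x)\cH_*a(x)\ge cR^{-1}u^{-(n+1)/2}$. Integrating over these $x$, we obtain
\[
\norm{\cH_*a}1\ge c\int_{16/R^2}^{1/8}\frac{\wrt u}u\ge c\log R .
\]
Since $\norm a{\Hg}\le C$, the first assertion follows.

For the second, let $g_y(x)=\ga_0(x-y)/\ga_0(x)$. By \eqref{meh}, $\ga_0\,\e^{-t\cL}g_y=\ga_0(\cdot-sy)$, so that
\[
\norm{\cH_*g_y}1=\int\sup_{0<s<1}\ga_0(x-sy)\wrt x\le C\jp y .
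\]
On the other hand, $\norm{g_y}1=1$ and $\int\abs x^2g_y\wrt\ga\ge\abs y^2$. The function $f=\sum_{k\ge1}k^{-3}g_{ke_1}$ is thus in $L^1(\ga)$ and satisfies $\cH_*f\in L^1(\ga)$. But $\int\abs x^2f\wrt\ga=\infty$, so $K(f)=\infty$ and $f\notin\Hg$.
\end{proof}

The same function $f$ shows that no truncation of $\cH_*$ to a smaller set of times can characterise $\Hg$.

\begin{thebibliography}{99}

\bibitem{BDQS} J. J. Betancor, E. Dalmasso, P. Quijano and R. Scotto, \emph{Maximal function characterization of Hardy spaces related to Laguerre polynomial expansions}, arXiv:2208.06498.

\bibitem{BL} T. A. Bui and F. K. Ly, \emph{Hardy and BMO spaces for the Laplacian with drift}, arXiv:2611.32470.

\bibitem{FS} C. Fefferman and E. M. Stein, \emph{$H^p$ spaces of several variables}, Acta Math. \textbf{129} (1972), 137--193.

\bibitem{GO} C. Gartland and M. Ostrovskii, \emph{Lower estimates for $L_1$-distortion of transportation cost spaces}, arXiv:2602.14852.

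\bibitem{GORY} C. Gartland, M. Ostrovskii, Y. Rabani and R. Young, \emph{$L_1$-distortion of earth mover distances and transportation cost spaces on high dimensional grids}, arXiv:2602.19434.

\bibitem{K} S. V. Kislyakov, \emph{Sobolev imbedding operators and the nonisomorphism of certain Banach spaces}, Funct. Anal. Appl. \textbf{9} (1975), 290--294.

\bibitem{MvNP} J. Maas, J. van Neerven and P. Portal, \emph{Non-tangential maximal functions and conical square functions with respect to the Gaussian measure}, arXiv:1003.4092.

\bibitem{MM} G. Mauceri and S. Meda, \emph{$BMO$ and $H^1$ for the Ornstein--Uhlenbeck operator}, J. Funct. Anal. \textbf{252} (2007), 278--313.

\bibitem{MMS} G. Mauceri, S. Meda and P. Sj\"ogren, \emph{A maximal function characterization of the Hardy space for the Gauss measure}, Proc. Amer. Math. Soc. \textbf{141} (2013), 1679--1692. Statement numbers refer to arXiv:1006.5551.

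\bibitem{MMS2} G. Mauceri, S. Meda and P. Sj\"ogren, \emph{Endpoint estimates for first-order Riesz transforms associated to the Ornstein--Uhlenbeck operator}, Rev. Mat. Iberoam. \textbf{28} (2012), 77--91.

\bibitem{NS} A. Naor and G. Schechtman, \emph{Planar earthmover is not in $L_1$}, SIAM J. Comput. \textbf{37} (2007), 804--826.

\bibitem{P} P. Portal, \emph{Maximal and quadratic Gaussian Hardy spaces}, Rev. Mat. Iberoam. \textbf{30} (2014), 79--108.

\bibitem{Sa} F. Santagati, \emph{Hardy spaces on homogeneous trees with flow measures}, J. Math. Anal. Appl. \textbf{510} (2022), Paper No. 126015.

\bibitem{San} F. Santambrogio, \emph{Optimal Transport for Applied Mathematicians}, Birkh\"auser, Cham, 2015.

\bibitem{St} E. M. Stein, \emph{Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory Integrals}, Princeton University Press, Princeton, 1993.

\bibitem{T} X. Tolsa, \emph{The space $H^1$ for nondoubling measures in terms of a grand maximal operator}, Trans. Amer. Math. Soc. \textbf{355} (2003), 315--348.

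\end{thebibliography}

\end{document}
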